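# Unitary highest weight modules with trivial infinitesimal character: a proof by closed forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Erickson, Hunziker and Jiang showed that the unitary highest weight Harish-Chandra modules with infinitesimal character $\rho$ correspond to the connected Dynkin subdiagrams containing the noncompact simple root. We give a short proof that treats all types at once and assumes no earlier result on unitarity. Unitarity follows from the fact that Lie derivatives preserve closed forms. Non-unitarity follows from one vector of negative norm in degree one.

## 1. Statement and context

Let $G_{\mathbb R}$ be a connected simple Lie group of Hermitian type with finite center. Write its complexified Lie algebra as $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$, and fix a Cartan subalgebra $\mathfrak h\subset\mathfrak k$. Choose positive roots $\Phi^+=\Phi_c^+\sqcup N$, where $\Phi_c^+$ is a positive system for $\mathfrak k$ and $N$ is the set of roots of $\mathfrak p^+$. The simple roots are $\Pi=\Pi_c\sqcup\{\alpha\}$, and $N$ consists of the roots in which $\alpha$ has coefficient $1$. Let $\rho,\rho_c,\rho_n$ be the half sums of $\Phi^+,\Phi_c^+,N$.

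For $J\subset\Pi$, let $\Phi_J$ be the root subsystem spanned by $J$, and let $w_J$ be the longest element of its Weyl group $W_J$. Put $W=W_\Pi$, $w_0=w_\Pi$ and $w_c=w_{\Pi_c}$. Define
$$\Phi_x=\{\gamma\in\Phi^+: x^{-1}\gamma<0\},\qquad {}^{\mathfrak k}W=\{x\in W:\Phi_x\subset N\}.$$
The set $\Phi_x$ determines $x$. The weight $-w_cx\rho-\rho$ is $\mathfrak k$-dominant exactly when $x\in{}^{\mathfrak k}W$. So the simple highest weight Harish-Chandra modules with infinitesimal character $\rho$ are the pairwise non-isomorphic modules
$$L_x=L(-w_cx\rho-\rho)=L(w_cxw_0\rho-\rho),\qquad x\in{}^{\mathfrak k}W .$$

Call $J\subset \Pi$ *admissible* if it is empty, or is connected and contains $\alpha$. Put $x_J=w_{J\setminus\{\alpha\}}\,w_J$. The definition of the longest elements gives
$$\Phi_{x_J}=N\cap\Phi_J .$$
Let $\operatorname{supp}(x)$ be the set of simple roots whose reflections occur in a reduced word for $x$. If $J$ is admissible, then $\operatorname{supp}(x_J)=J$. Indeed $x_J\in W_J$, and if $J\neq\emptyset$ then $\Phi_{x_J}$ contains the root $\sum_{\delta\in J}\delta$, so $x_J$ lies in no smaller $W_{J'}$.

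**Theorem** ([BEHJ, Theorem 1.1]). *The module $L_x$ is unitary if and only if $x=x_J$ for an admissible $J$. Hence $J\mapsto L_{x_J}$ is a bijection from the admissible subdiagrams onto the unitary highest weight Harish-Chandra modules with infinitesimal character $\rho$. Its inverse sends $L(-w\rho-\rho)$ to $\operatorname{supp}(w_cw)$.*

### Previous proofs

The proof in [BEHJ] uses:

- the Enright–Howe–Wallach classification [EHW], with the formula of [BaH] for the last unitary reduction point;
- Enright's theorem that unitary highest weight modules are Kostant modules [E];
- the classifications of Kostant modules [BoH] and of smooth Schubert varieties [Ho];
- separate computations in types $B$ and $C$, in both directions.

The theorem can also be extracted from more general classifications. Parthasarathy [P] settled the case of nonsingular infinitesimal character for linear groups. All unitary highest weight modules were classified in [EHW] and [J], and a more intrinsic treatment was given in [EJ]. Type-by-type lists for a fixed infinitesimal character appear in [PPST1, PPSST, PPST2]. Another route is through the modules $A_{\mathfrak q}$, using [VZ], [V] and [S]. Each of these routes rests on a substantial theorem about unitarity.

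### What is new

The contribution is the proof. It uses only textbook facts: root strings, the Poincaré–Birkhoff–Witt theorem, the Casimir element, the invariant form on a highest weight module, the presentation of a finite-dimensional simple module, and Lie derivatives. It has two main steps.

1. A direct bound on the $\mathfrak k$-types of $L_{x_J}$, obtained from closed differential forms (§3).
2. A maximal-root argument that produces a vector of negative norm for every other $x$ (§4).

I have not found these two arguments in the literature. The framework around them is classical. The Casimir identity and its inductive use go back to Parthasarathy [P]; see also [EHW]. The bound in §3 is the one known for $A_{\mathfrak q}$ [VZ]. Polynomial models of highest weight modules are standard [DES], and the form $v$ below is Kostant's highest weight vector [K]. Testing unitarity in degree one is as in [EHW, J], and the tensor product criterion in §4 is a special case of one in [PRV]. What we need from this framework is proved below.

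Section 5, which is not needed for the theorem, recovers the smoothness criterion of [BEHJ].

## 2. The Casimir identity

Fix $x\in{}^{\mathfrak k}W$ and put
$$\Lambda=x\rho,\qquad I=\Phi_x=\{\gamma\in N:(\Lambda,\gamma)<0\},\qquad S=N\setminus I=\{\gamma\in N:(\Lambda,\gamma)>0\}.$$
To avoid signs we work with the contragredient $V$ of $L_x$, which is unitary exactly when $L_x$ is. It is the unique simple quotient of
$$\widetilde V=U(\mathfrak g)\otimes_{U(\mathfrak k+\mathfrak p^-)}F=\bigoplus_{j\ge0}\operatorname{Sym}^j(\mathfrak p^+)\otimes F .$$
Here $F$ is the simple $\mathfrak k$-module with highest weight
$$\mu=-w_c(-w_cx\rho-\rho)=\Lambda-\rho_c+\rho_n=\sum_{\sigma\in S}\sigma .$$
The last equality holds because $\Lambda$ is the half sum of $x\Phi^+=\Phi_c^+\cup S\cup(-I)$. We call $j$ the *degree*.

The module $\widetilde V$ has an invariant Hermitian form $\langle\,,\rangle$ that is positive definite on $F$. It descends to $V$, and $V$ is unitary exactly when this form is positive definite on $V$. Choose root vectors $e_\gamma$ with $(e_\gamma,e_{-\gamma})=1$ for the Killing form, such that for $\gamma\in N$ the adjoint of $e_\gamma$ is $-e_{-\gamma}$. Put
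$$c(\nu)=|\Lambda+\nu|^2-|\Lambda|^2=2(\Lambda,\nu)+|\nu|^2 .$$

**Lemma 1.** *In $V$ or in $\widetilde V$, let $u\neq0$ be a $\mathfrak k$-highest weight vector of weight $\mu+\nu$ and degree $j\geq 1$. Suppose that the form is positive definite in degree $j-1$ and that $c(\nu)\ne0$. Then $\langle u,u\rangle$ is nonzero and has the sign of $c(\nu)$.*

*Proof.* The Casimir element of $\mathfrak g$ is
$$\Big(\Omega_{\mathfrak k}-\sum_{\gamma\in N}[e_\gamma,e_{-\gamma}]\Big)+2\sum_{\gamma\in N}e_\gamma e_{-\gamma},$$
where $\Omega_{\mathfrak k}$ is the Casimir element of $\mathfrak k$. It acts on $\widetilde V$ by a scalar. The term in parentheses acts on a $\mathfrak k$-highest weight vector of weight $\tau$ by $|\tau+\rho_c-\rho_n|^2-|\rho_c-\rho_n|^2$. Comparing $u$ with the highest weight vector of $F$, which is killed by $\mathfrak p^-$, gives
$$c(\nu)\,u=-2\sum_{\gamma\in N}e_\gamma e_{-\gamma}u .$$
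So some $e_{-\gamma}u$ is nonzero, and
$$c(\nu)\langle u,u\rangle=2\sum_{\gamma\in N}\langle e_{-\gamma}u,e_{-\gamma}u\rangle>0. \qquad\square$$

Write $\mathfrak k=\mathfrak n_c^-\oplus\mathfrak h\oplus\mathfrak n_c^+$. If $E$ is a direct sum of finite-dimensional simple $\mathfrak k$-modules, then its highest weights are the weights of $E/\mathfrak n_c^-E$. We use this once in each direction.

## 3. The modules $L_{x_J}$ are unitary

Let $x=x_J$. Then $I=N\cap\Phi_J$, and $S$ consists of the roots in $N$ that involve a simple root outside $J$.

**Proposition 2.** *Every $\mathfrak k$-highest weight of $V$ has the form $\mu+\nu$, where $\nu$ is a nonnegative integer combination of roots in $S$.*

This implies unitarity. Since $(\Lambda,\sigma)>0$ for $\sigma\in S$, every such $\nu\ne0$ has $c(\nu)>0$. Distinct $\mathfrak k$-isotypic components are orthogonal, and positivity on each can be tested on its highest weight vectors. So Lemma 1 and induction on the degree show that the form on $V$ is positive definite.

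*Proof of Proposition 2.* Let $G$ be the adjoint group of $\mathfrak g$, and let $Q$ be the parabolic subgroup with Lie algebra $\mathfrak k+\mathfrak p^+$. The algebra $\mathfrak g$ acts by polynomial vector fields on the open cell $\exp(\mathfrak p^-)Q/Q\cong\mathfrak p^-$ of $G/Q$. It therefore acts on polynomial differential forms by Lie derivatives, which commute with $d$.

The subalgebra $\mathfrak k$ acts linearly on the cell, and $\mathfrak p^-$ acts by translations. Choose linear coordinates $z_\gamma$, for $\gamma\in N$, such that $e_{-\gamma}$ acts as $\partial/\partial z_\gamma$. Then $z_\gamma$ has weight $\gamma$. Put
$$\mathcal P=\mathbb C[z_\gamma:\gamma\in N],\qquad R=\mathbb C[z_\sigma:\sigma\in S],\qquad v=\bigwedge_{\sigma\in S}dz_\sigma ,$$
with $v=1$ if $S=\emptyset$. For $g\in\mathcal P$ we have $d(gv)=\sum_{\gamma\in I}(\partial g/\partial z_\gamma)\,dz_\gamma\wedge v$. Thus
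$$gv\ \text{ is closed}\iff g\in R. \tag{1}$$

Let $\epsilon$ be a compact root whose coefficients on $\Pi\setminus J$ are nonnegative. If $\sigma\in S$ and $\sigma+\epsilon$ is a root, then $\sigma+\epsilon\in S$. So $e_\epsilon$ preserves the span of the $z_\sigma$ with $\sigma\in S$, and acts nilpotently on it. Hence $e_\epsilon$ preserves $R$ and kills $v$. This applies to every $\epsilon\in\Phi_c^+$, and to every root $\epsilon=\beta-\gamma$ with $\beta\in N$ and $\gamma\in I$. Therefore:

- **(a)** $\mathfrak n_c^+v=0$, and $Rv$ is stable under $\mathfrak h+\mathfrak n_c^+$;
- **(b)** $[e_{-\gamma},e_\beta]\,v\in\mathbb Cv$ for all $\gamma\in I$ and $\beta\in N$.

The form $v$ has weight $\mu$ and constant coefficients. By (a), $U(\mathfrak k)v$ is a copy of $F$, and it is killed by $\mathfrak p^-$. So $U(\mathfrak g)v=U(\mathfrak p^+)U(\mathfrak k)v$ is a nonzero quotient of $\widetilde V$, and it has $V$ as a quotient.

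We claim that
$$M=U(\mathfrak k)\,Rv=U(\mathfrak n_c^-)\,Rv$$
is stable under $\mathfrak p^+$. Since $[\mathfrak k,\mathfrak p^+]\subset\mathfrak p^+$, it suffices to show that $e_\beta(fv)\in M$ for $\beta\in N$ and $f\in R$.

Put $X_\gamma=[e_{-\gamma},e_\beta]\in\mathfrak k$. The form $e_\beta v$ has weight $\mu+\beta$, so its coefficients are homogeneous linear functions. Euler's formula gives
$$e_\beta v=\sum_{\gamma\in N}z_\gamma\,e_{-\gamma}e_\beta v=\sum_{\gamma\in N}z_\gamma\,X_\gamma v .$$
Now compute modulo $\mathcal Pv$, using the Leibniz rule and (b):
$$e_\beta(fv)\equiv f\,e_\beta v\equiv\sum_{\sigma\in S}z_\sigma f\,X_\sigma v\equiv\sum_{\sigma\in S}X_\sigma(z_\sigma fv).$$
That is,
$$e_\beta(fv)-\sum_{\sigma\in S}X_\sigma(z_\sigma fv)=gv\qquad\text{for some }g\in\mathcal P .$$
The forms $fv$ and $z_\sigma fv$ are closed by (1), and hence so are their Lie derivatives. So $gv$ is closed, and (1) gives $g\in R$. This proves the claim.

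It follows that $U(\mathfrak g)v\subset M$. So every $\mathfrak k$-highest weight of $V$ is a weight of $M/\mathfrak n_c^-M$. That space is a quotient of $Rv$, whose weights have the stated form. $\square$

## 4. No other $L_x$ is unitary

Let $x\in{}^{\mathfrak k}W$ be arbitrary. For $\delta\in\Pi_c$ put
$$m_\delta=(\Lambda,\delta^\vee)=(\mu,\delta^\vee)+1\ge1 .$$
If $\gamma$ and $\gamma+\delta$ lie in $N$, then
$$\gamma+\delta\in I\ \Longrightarrow\ \gamma\in I,\qquad\text{and the converse holds when } m_\delta=1. \tag{2}$$
The implication holds because $(\Lambda,\delta)>0$. For the converse, $m_\delta=1$ says that $x^{-1}\delta$ is simple, and a negative root plus a simple root is never a positive root.

Call $\gamma\in N$ *bad* if $\gamma+\epsilon\in I$ for some compact root $\epsilon$ with $(\mu,\epsilon)>0$. The next two lemmas complete the proof of the theorem.

**Lemma 3.** *If there is no bad root, then $x=x_J$ for an admissible $J$.*

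*Proof.* If $I=\emptyset$, take $J=\emptyset$. Otherwise let $J$ be the union of the supports of the roots in $I$. Each support is connected and contains $\alpha$. So $J$ is admissible, and $I\subset N\cap\Phi_J$.

The $\mathfrak k$-module $\mathfrak p^+$ is simple with lowest weight $\alpha$. Hence each $\beta\in N$ is reached from $\alpha$ by a chain of roots, adding one compact simple root at each step. If $\beta\in I$, the chain lies in $I$ by (2). As no root is bad, each step $\delta$ has $(\mu,\delta)=0$. Thus $\alpha\in I$, and $m_\delta=1$ for all $\delta\in J\setminus\{\alpha\}$.

Now let $\beta\in N\cap\Phi_J$. Its chain starts in $I$ and has all its steps in $J\setminus\{\alpha\}$, so it stays in $I$ by (2). Hence $I=N\cap\Phi_J$. $\square$

**Lemma 4.** *If there is a bad root, then $V$ is not unitary.*

*Proof.* Let $\gamma$ be a bad root of maximal height, with $\epsilon$ as in the definition. Since $\mu$ is $\mathfrak k$-dominant, $\epsilon$ is positive. So
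$$-x^{-1}\gamma=-x^{-1}(\gamma+\epsilon)+x^{-1}\epsilon$$
is a sum of two positive roots. It is therefore positive and not simple, which gives
$$(\Lambda,\gamma^\vee)\le-2,\qquad c(\gamma)=|\gamma|^2\big((\Lambda,\gamma^\vee)+1\big)<0. \tag{3}$$
It now suffices to show that $\mu+\gamma$ is a highest weight of $\mathfrak p^+\otimes F$. Lemma 1 then gives a vector of negative norm in $\widetilde V$, and its image in $V$ has the same norm.

Recall the presentation $F=U(\mathfrak n_c^-)\big/\sum_{\delta\in\Pi_c}U(\mathfrak n_c^-)\,e_{-\delta}^{m_\delta}$ [Hu, §21.4]. It yields
$$(\mathfrak p^+\otimes F)\big/\mathfrak n_c^-(\mathfrak p^+\otimes F)\ \cong\ \Big(\mathfrak p^+\Big/\sum_{\delta\in\Pi_c}(\operatorname{ad}e_{-\delta})^{m_\delta}\mathfrak p^+\Big)\otimes\mathbb C_\mu .$$
So $\mu+\gamma$ is a highest weight provided that no $\gamma+m_\delta\delta$ is a root. Suppose that one of them is. Root strings are unbroken, so $\gamma+\delta$ is a root, and it is not bad by the choice of $\gamma$. We derive a contradiction.

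*Suppose $m_\delta=1$.* Let $\mathfrak u$ be the span of the $e_\eta$ with $\eta$ compact and $(\mu,\eta)>0$. Let $\mathfrak s$ be the span of the $e_\sigma$ with $\sigma\in S$. A root $\beta\in N$ is not bad exactly when $[\mathfrak u,e_\beta]\subset\mathfrak s$. The element $e_{-\delta}$ normalizes $\mathfrak u$ because $(\mu,\delta)=0$, and it normalizes $\mathfrak s$ by (2). Applying $\operatorname{ad}e_{-\delta}$ to $[\mathfrak u,e_{\gamma+\delta}]\subset\mathfrak s$ gives $[\mathfrak u,e_\gamma]\subset\mathfrak s$. This is impossible, because $\gamma$ is bad.

*Suppose $m_\delta\ge2$.* Since $G_2$ has no Hermitian real form, root strings have at most three elements. So $m_\delta=2$ and $(\gamma,\delta^\vee)=-2$, whence $|\gamma|^2=2|\delta|^2$. By (3),
$$(\Lambda,\gamma+2\delta)\le-|\gamma|^2+2|\delta|^2=0 .$$
As $\Lambda$ is regular, $\gamma+2\delta\in I$. Since $(\mu,\delta)>0$, the root $\gamma+\delta$ is then bad, a contradiction. $\square$

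The theorem is proved.

## 5. Smooth Schubert varieties

Let $B\subset Q$ be the Borel subgroup attached to $\Phi^+$, and let $o$ be the base point of $G/Q$. The classification of smooth Schubert varieties in $G/Q$ is known [BP, Ho]. We include a short argument for it, with no claim of novelty, so that the following consequence is also self-contained.

**Corollary** ([BEHJ, Corollary 1.2]). *For $x\in{}^{\mathfrak k}W$, the following are equivalent:*

1. *$L_x$ is unitary;*
2. *$X=\overline{Bx^{-1}o}\subset G/Q$ is smooth;*
3. *$\overline{Bw_cxB/B}\subset G/B$ is smooth.*

*Proof.* The preimages in $G$ of the two varieties are $\overline{Bx^{-1}w_cB}$ and $\overline{Bw_cxB}$. Inversion exchanges them, so statements 2 and 3 are equivalent. By the theorem, it remains to show that $X$ is smooth exactly when $x=x_J$ for an admissible $J$.

For any $J\subset\Pi$, let $P_J\supset B$ be the corresponding parabolic subgroup. The orbit $P_Jo$ is smooth. It is closed, being the image of $P_J/B$, and it equals $\overline{Bw_Jo}$. Since $x_J^{-1}o=w_Jo$, the variety $X$ is smooth when $x=x_J$.

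Conversely, suppose that $X$ is smooth. It contains $o$, so its intersection $C$ with the open cell $\mathfrak p^-$ is dense in $X$. The maximal torus preserves $C$ and contains the dilations of $\mathfrak p^-$. So $C$ is a cone that is smooth at its vertex, and hence is a linear subspace.

The translations in $\exp(C)$ therefore preserve $C$, and so preserve $X$. The stabilizer of $X$ is thus a parabolic subgroup $P_{J'}$ with $C\subset P_{J'}o\subset X$. As this orbit is closed, $X=P_{J'}o$.

Let $J$ be the component of $J'$ containing $\alpha$, or $\emptyset$ if $\alpha\notin J'$. Then $x^{-1}o=w_{J'}o=w_Jo=x_J^{-1}o$. Both $x$ and $x_J$ are minimal coset representatives, so $x=x_J$. $\square$
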